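\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Saturation of corona algebras beyond degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Hart proved that coronas of $\sigma$-unital C*-algebras are countably saturated for polynomials of degree 1. We extend their theorem to a class that also contains homogeneous polynomials of every degree, and show that no further pattern of degrees can be added. Using property (T), we prove that degree-2 saturation fails whenever the algebra has a non-unital prime quotient. Thus no simple, non-unital, $\sigma$-unital C*-algebra has a countably saturated corona, which answers a question of Farah and Vignati. We also determine exactly when degree-2 saturation holds for AH algebras and for algebras absorbing $\cO_\infty$ or $M_{k^\infty}$.
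\end{abstract}

\maketitle

Farah and Hart \cite{FaHa} derived many properties of coronas from a single one, countable degree-1 saturation. We study how far past degree 1 this saturation extends. The two theorems below collect our results, and the terms used in them are defined in \S\ref{S.Intro}. Ultrafilters are always nonprincipal and on $\bbN$.

\begin{thm}\label{TA}
Let $M$ be any of the following:
\begin{enumerate}
\item\label{A1} the corona of a $\sigma$-unital C*-algebra, such as $\prod_n A_n/\bigoplus_n A_n$ with all $A_n$ unital,
\item\label{A2} an ultraproduct or an ultrapower of C*-algebras,
\item\label{A3} the relative commutant of a separable subalgebra in an algebra from \eqref{A1} or \eqref{A2}.
\end{enumerate}
Then $M$ is countably saturated for the class of conic *-polynomials. This class contains the polynomials of degree 1 as well as homogeneous polynomials of all degrees. If any other pattern of degrees is added to it, the assertion becomes false.
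\end{thm}

\begin{proof}
Case \eqref{A1} is Theorem~\ref{T.conic}. Ultraproducts are countably saturated \cite[Proposition~4.11]{FaHaSh}. Case \eqref{A3} follows by adding to a given type the conditions that each variable commutes with a countable dense subset of the subalgebra, because these conditions are conic. The last sentence is Theorem~\ref{T.max}.
\end{proof}

\begin{thm}\label{TB}
Let $A$ be a $\sigma$-unital C*-algebra with corona $\cQ(A)$.
\begin{enumerate}
\item If $A$ has a non-unital prime quotient, then $\cQ(A)$ is not countably degree-2 saturated.
\item If $A$ is AH, then $\cQ(A)$ is countably degree-2 saturated if and only if all primitive quotients of $A$ are unital.
\item If $A$ absorbs $\cO_\infty$ or $M_{k^\infty}$ tensorially, then $\cQ(A)$ is countably degree-2 saturated if and only if $A$ has quasicentral projections.
\end{enumerate}
In all three cases the sufficient condition for quantifier-free saturation in \cite[Theorem~1.6]{FaHa} is also necessary.
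\end{thm}

\begin{proof}
See Theorems~\ref{T.prime}, \ref{T.AH} and~\ref{T.D}.
\end{proof}

The positive half of Theorem~\ref{TA} is a short deduction from the folding theorem of Phillips and Weaver \cite{PhWe}, which builds on work of Manuilov and Thomsen \cite{MaTh}. Most of the work goes into Theorem~\ref{TB}.

Failure of quantifier-free saturation was known for the Calkin algebra, by a K-theoretic argument of Phillips \cite[Proposition~4.2]{FaHa}, and for certain non-simple algebras, notably $C_0(\bbR^n)$ with $n\geq2$, by Farah and Vignati \cite{FaVi}. The latter authors asked whether some simple, separable, non-unital C*-algebra has a countably saturated corona \cite[Question~6.2]{FaVi}. Our omitted types are modelled on theirs, in which a projection cannot change its value along any of infinitely many disjoint rays. A simple algebra has no such rays, and we build a substitute from representations of a Kazhdan group. The use of property (T) in coronas goes back to Wassermann \cite{Was}, and it was applied to relative commutants by Farah \cite{Fa:T} and by Farah and Szab\'o \cite{FaSz}.

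\subsection*{Organization of the paper}
Definitions and precise statements are in \S\ref{S.Intro}, and some consequences are drawn in \S\ref{S.App}. The main proofs occupy \S\ref{S.Proofs}. In \S\ref{S.Limiting} we prove that the conic class is maximal and examine the Calkin algebra. What remains open is described in \S\ref{S.Concluding}.

\section{Introduction}\label{S.Intro}

We write $\cQ(A)=M(A)/A$, and $\pi$ denotes the quotient map. Ideals are closed and two-sided, and the zero algebra counts as unital.

Fix two sequences of variables, $x_n$ and $y_n$, for $n\in\bbN$. A \emph{monomial} over a C*-algebra $M$ is a product of scalars, elements of $M$, variables, and adjoints of variables. It has \emph{bidegree} $(i,j)$ if $i$ of its factors are of the form $x_n$ or $x_n^*$ and $j$ of its factors are of the form $y_n$ or $y_n^*$. For $I\subseteq\bbN^2$ let $\Phi_I$ be the class of finite sums of monomials with bidegrees in $I$.

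\begin{definition}
A set $I\subseteq\bbN^2$ is \emph{conic} if either $I\subseteq\{(0,0),(1,0)\}$, or $I\subseteq\bbN\times\{j\}$ for some $j\geq1$. The class $\Phi_c$ of \emph{conic *-polynomials} is the union of the classes $\Phi_I$ over all conic $I$.
\end{definition}

So a conic polynomial is either a degree-1 polynomial in $\bar x$, or else it is homogeneous of positive degree in $\bar y$ and depends on $\bar x$ in an arbitrary way. Both kinds, and different values of $j$, may occur in the same type.

\begin{definition}[\cite{FaHa}]
Let $\Phi$ be a class of *-polynomials. A countable \emph{$\Phi$-type} over $M$ is a sequence of conditions $\|P_n\|\in K_n$, with $P_n\in\Phi$ and $K_n\subseteq\bbR$ compact. It is \emph{realized} if some tuple of contractions in $M$ satisfies all the conditions. It is \emph{consistent} if any finitely many of them can be satisfied by contractions with arbitrarily small error. The algebra $M$ is \emph{countably $\Phi$-saturated} if it realizes every consistent countable $\Phi$-type.
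\end{definition}

We write $P=Q$ for the condition $\|P-Q\|=0$. When $\Phi$ consists of the polynomials of total degree at most $d$ one speaks of \emph{degree-$d$} saturation, and when it consists of all polynomials, of \emph{quantifier-free} saturation. Countable degree-2 saturation and countable quantifier-free saturation are equivalent \cite[Lemma~1.2]{FaHa}.

The main theorem of Farah and Hart, \cite[Theorem~1.4]{FaHa}, is the case of the following in which no variable $y_n$ occurs.

\begin{theorem}\label{T.conic}
The corona of every $\sigma$-unital C*-algebra is countably $\Phi_c$-saturated.
\end{theorem}

\begin{theorem}\label{T.max}
If $I\subseteq\bbN^2$ is not conic, then the corona of the algebra $C_0(\bbN\times[0,\infty))$ is not countably $(\Phi_c\cup\Phi_I)$-saturated.
\end{theorem}

We next ask which individual coronas reach degree 2. Recall that a quotient $A/J$ is \emph{prime} if $aAb\subseteq J$ implies $a\in J$ or $b\in J$. Primitive quotients are prime, and the converse holds for nonzero quotients of separable algebras.

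\begin{theorem}\label{T.prime}
Assume $A$ is $\sigma$-unital and has a non-unital prime quotient. Then $\cQ(A)$ omits a consistent countable type in one variable in which one condition has degree 2 and all the others have degree 1.
\end{theorem}

Say that $A$ \emph{has quasicentral projections} if, for each separable $B\subseteq M(A)$, it has an approximate unit of projections that asymptotically commutes with every element of $B$. By \cite[Theorem~1.6]{FaHa}, if a $\sigma$-unital $A$ has quasicentral projections then $\cQ(A)$ is countably quantifier-free saturated.

An \emph{AH algebra} is the inductive limit of a sequence of algebras of the form $pM_r(C(X))p$, with $X$ compact metrizable and $p$ a projection. All separable AF algebras are AH.

\begin{theorem}\label{T.AH}
For an AH algebra $A$ the following are equivalent.
\begin{enumerate}
\item\label{AH1} $\cQ(A)$ is countably degree-2 saturated.
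\item\label{AH2} Every primitive quotient of $A$ is unital.
\item\label{AH3} $A$ has quasicentral projections.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T.D}
Assume $A$ is $\sigma$-unital and $A\cong A\otimes D$, where $D$ is $\cO_\infty$ or $M_{k^\infty}$ with $k\geq2$. Then $\cQ(A)$ is countably degree-2 saturated if and only if $A$ has quasicentral projections.
\end{theorem}

\section{Applications}\label{S.App}

\subsection{Order zero maps}
Conic saturation transfers multiplicative information from an ultrapower back to the algebra. Recall that a completely positive map has \emph{order zero} if it preserves orthogonality.

\begin{prop}
Assume $M$ is countably $\Phi_c$-saturated and $B\subseteq M$ is separable. If $D$ is a separable C*-subalgebra of $B'\cap M^{\cU}$ with a unit, then there is an isometric, completely positive, order zero map $D\to B'\cap M$.
\end{prop}

\begin{proof}
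Let $D_0$ be a countable dense $\bbQ[i]$-*-subalgebra of $D$ containing its unit, and take a variable $y_d$ for each contraction $d\in D_0$. Consider the conditions $\|P(\bar y)\|=\|P(\bar d)\|$, for all homogeneous $P$ of positive degree with coefficients in $\bbQ[i]$, together with $[b,y_d]=0$ for $b$ in a countable dense subset of $B$. This type is conic, and it is consistent because $M^{\cU}$ realizes it.

A realization in $M$ extends to a *-linear map $c\colon D\to B'\cap M$ satisfying $c(d)c(d')=c(1)c(dd')$ and $\|c(1)c(d)\|=\|d\|$. In particular $c(1)$ commutes with the range of $c$. The map $\varphi(d)=c(1)c(d)$ is isometric. It is completely positive since $\varphi(d^*d')=c(d)^*c(d')$, and it has order zero since $\varphi(d)\varphi(d')=c(1)^3c(dd')$.
\end{proof}

\subsection{Simple algebras and stable algebras}
The following answers the part of \cite[Question~6.2]{FaVi} that concerns saturation.

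\begin{corollary}\label{C.simple}
Assume $A$ is $\sigma$-unital and non-unital. If $A$ is simple, prime, or stable, then $\cQ(A)$ is not countably quantifier-free saturated.
\end{corollary}

\begin{proof}
A simple algebra is prime. A primitive quotient of a stable algebra is stable, and hence non-unital. Now apply Theorem~\ref{T.prime}.
\end{proof}

The assumption of $\sigma$-unitality is needed, since Sakai \cite{Sak} found a simple C*-algebra with one-dimensional corona.

Farah and Hart asked whether all obstructions to quantifier-free saturation of coronas are K-theoretic \cite[Question~5.1]{FaHa}. Corollary~\ref{C.simple} applies to $A=\cO_2\otimes\cK$, for which the K-groups of $A$, $M(A)$ and $\cQ(A)$ are all zero. In this sense the answer is negative.

\section{Proofs}\label{S.Proofs}

\subsection{Conic saturation}
For a C*-algebra $C$ put
\[
C_{\mathfrak c}=C_b([0,\infty),C)/C_0([0,\infty),C),
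\]
and identify $C$ with the classes of constant functions. We use the folding theorem \cite[Proposition~1.4]{PhWe}, as formulated in \cite[\S2]{LiPaSz}.

\begin{theorem}[Phillips--Weaver]\label{T.fold}
Assume $A$ is $\sigma$-unital, $B\subseteq\cQ(A)_{\mathfrak c}$ is a separable C*-subalgebra, and $B_0\subseteq B\cap\cQ(A)$ is a C*-subalgebra. Then there is an injective *-homomorphism $B\to\cQ(A)$ that is the identity on $B_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T.conic}]
Let $\|P_n(\bar x,\bar y)\|\in K_n$, for $n\in\bbN$, be a consistent conic type. By consistency and a diagonal argument there are tuples of contractions $(\bar a^m,\bar b^m)$ in $\cQ(A)$ such that, for every $n$, the norms $\|P_n(\bar a^m,\bar b^m)\|$ converge to some $r_n\in K_n$.

Define a path $(\bar a(t),\bar b(t))$ on $[m,m+1]$ by joining the four points
\[
(\bar a^m,\bar b^m),\quad(\bar a^m,0),\quad(\bar a^{m+1},0),\quad(\bar a^{m+1},\bar b^{m+1})
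\]
by three line segments. Along this path $\|P_n\|$ never exceeds the larger of its values at the two ends. If $P_n$ is a degree-1 polynomial in $\bar x$, this follows from convexity of the norm. If $P_n$ is homogeneous of degree $j\geq1$ in $\bar y$, it follows from $P_n(\bar a,s\bar b)=s^jP_n(\bar a,\bar b)$ for $0\leq s\leq 1$. Hence
\[
\limsup_{t\to\infty}\|P_n(\bar a(t),\bar b(t))\|=r_n,
\]
and the path realizes the type in $\cQ(A)_{\mathfrak c}$.

Let $B_0$ be generated by $1$ and the coefficients of the polynomials $P_n$, and let $B$ be generated by $B_0$ and this realization. The map given by Theorem~\ref{T.fold} is isometric and fixes $B_0$, so it carries the realization to a realization in $\cQ(A)$.
\end{proof}

\subsection{Kazhdan projections}\label{S.Kazhdan}
The group $\Gamma=\SL_3(\bbZ)\times\SL_3(\bbZ)$ has property (T) \cite[Chapter~1]{BHV}. Hence there are a finite symmetric set $S\subseteq\Gamma$ containing $1$ and a number $0\leq\lambda<1$ such that, for every unitary representation $\rho$, the operator $\Delta_\rho=|S|^{-1}\sum_{s\in S}\rho(s)$ is at most $\lambda$ on the orthogonal complement of the invariant vectors. Thus
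\begin{equation}\label{E.gap}
(1-\lambda)^{-1}(\Delta_\rho-\lambda)_+\text{ is the projection onto the invariant vectors.}
\end{equation}

Let $\ell_n$ be the $n$-th prime. The group $\SL_3(\bbZ)$ acts 2-transitively on the projective plane over $\bbZ/\ell_n\bbZ$. Its representation $\sigma_n$ on the functions with sum zero is therefore irreducible, of dimension $\ell_n^2+\ell_n$. By Bertrand's postulate, $\dim\sigma_n<\dim\sigma_{n+1}\leq4\dim\sigma_n$. The outer tensor products $\sigma_k\boxtimes\sigma_n$ are pairwise inequivalent irreducible representations of $\Gamma$.

Enumerate these representations as $\rho_m$, for $m\in\bbN$, so that $\sigma_k\boxtimes\sigma_n$ precedes $\sigma_k\boxtimes\sigma_{n+1}$. Let $d_m=\dim\rho_m$ and regard $\rho_m(s)$ as a unitary matrix. Let $N_k$ be the set of indices of the representations $\sigma_k\boxtimes\sigma_n$, for $n\in\bbN$. The infinite sets $N_k$ partition $\bbN$, and they will play the role of rays. If $m^+$ denotes the successor of $m$ in the set $N_k$ containing it, then
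\begin{equation}\label{E.dim}
d_m\leq d_{m^+}\leq4d_m .
\end{equation}

\begin{definition}
A \emph{frame} for a C*-algebra $A$ consists of contractions $w_{m,i}\in M(A)$, for $m\in\bbN$ and $1\leq i\leq d_m$, and positive contractions $b_m\in M(A)$, such that
\begin{enumerate}
\item[(F1)] $w_{m,i}^*w_{n,j}=0$ whenever $(m,i)\neq(n,j)$,
\item[(F2)] $w_{m,i}^*w_{m,i}b_m=b_m$,
\item[(F3)] the series $\sum_m\sum_iw_{m,i}w_{m,i}^*$ converges strictly.
\end{enumerate}
\end{definition}

Fix a frame. Elements of $M(A)$ will multiply matrices over $M(A)$ entrywise. Let $W_m$ be the row $(w_{m,i})_i$ and let $\zeta_m$ be the column $d_m^{-1/2}(w_{m,i})_i$. Both are contractions. By (F3),
\begin{equation}\label{E.null}
\|a\zeta_m\|\leq\|aW_m\|\to0\qquad\text{for all }a\in A.
\end{equation}
Suppose $(Y_m)$ is a bounded sequence of matrices over $M(A)$ of suitable sizes. By (F1), (F3) and the Cauchy--Schwarz inequality, the series $\sum_mW_mY_mW_m^*$ and $\sum_mW_{m^+}Y_mW_m^*$ converge strictly, to elements of norm at most $\sup_m\|Y_m\|$.

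By (F1) and (F2), the maps
\[
\psi_m\colon M_{d_m}\otimes C^*(b_m)\to M(A),\qquad\psi_m(Y)=W_mYW_m^*,
\]
are *-homomorphisms with orthogonal ranges. For $s\in S$ and $m\in\bbN$ let
\[
u_s=\sum_n\psi_n(\rho_n(s)\otimes b_n),\qquad u=u_1,\qquad\Lambda_m=\zeta_mb_m\zeta_m^*\in M_{d_m}(M(A)).
\]
Since $\zeta_m^*\zeta_mb_m=b_m$, we have
\begin{equation}\label{E.Lambda}
u\Lambda_m=\Lambda_m^2,\qquad\text{and}\qquad\Lambda_m\zeta_mc=\zeta_mc\ \text{ whenever }b_mc=c.
\end{equation}
The next lemma shows that finitely many commutation relations control all the $\Lambda_m$ uniformly.

\begin{lemma}\label{L.T}
If $x\in M(A)$ is a contraction and $[x,u_s]\in A$ for all $s\in S$, then $\|[x,\Lambda_m]\|\to0$.
\end{lemma}

\begin{proof}
Consider the self-adjoint element
\[
T_m=\frac1{|S|}\sum_{s\in S}u_s\otimes\overline{\rho_m(s)}-\lambda u\otimes1
=\sum_n(\psi_n\otimes\id)\bigl((\Delta_{\rho_n\otimes\bar\rho_m}-\lambda)\otimes b_n\bigr),
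\]
where the tensor factors on the right are reordered in the obvious way. The summands on the right are orthogonal, so the positive part of $T_m$ can be computed term by term. By Schur's lemma, $\rho_n\otimes\bar\rho_m$ has no nonzero invariant vector if $n\neq m$. If $n=m$, the projection onto the invariant vectors is $d_m^{-1}\sum_{i,j}e_{ij}\otimes e_{ij}$. By \eqref{E.gap},
\[
(1-\lambda)^{-1}(T_m)_+=d_m^{-1}\sum_{i,j}w_{m,i}b_mw_{m,j}^*\otimes e_{ij}=\Lambda_m .
\]

Fix $\e>0$. Since $\|T_m\|\leq2$, there is one polynomial $g$ such that $\|g(T_m)-\Lambda_m\|\leq\e$ for all $m$. Expanding $g(T_m)$ gives
\[
[x,g(T_m)]=\sum_{\gamma\in E}a_\gamma\otimes\overline{\rho_m(\gamma)},
\]
where the finite set $E\subseteq\Gamma$ and the elements $a_\gamma\in A$ do not depend on $m$. Choose a positive contraction $e\in A$ with $\sum_\gamma\|(1-e)a_\gamma\|\leq\e$. Then $\|(1-e)[x,\Lambda_m]\|\leq3\e$ for all $m$. On the other hand, $e[x,\Lambda_m]=(ex)\Lambda_m-e\Lambda_mx$ tends to $0$ by \eqref{E.null}. So $\limsup_m\|[x,\Lambda_m]\|\leq3\e$.
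\end{proof}

\subsection{Prime quotients}
The following lemma is the only place where the hypothesis of Theorem~\ref{T.prime} is used.

\begin{lemma}\label{L.seq}
Assume $A$ is $\sigma$-unital and $A/J$ is prime and non-unital. Then there are nonzero contractions $w_l\in A$, for $l\in\bbN$, such that, with $c_l=w_l^*w_l$,
\[
w_l^*w_{l'}=0\quad\text{and}\quad c_lc_{l'}=c_{l'}\qquad\text{for }l<l',
\]
and $\sum_lw_lw_l^*$ converges strictly.
\end{lemma}

\begin{proof}
Let $h\in A$ be a strictly positive contraction. Since $A/J$ is not unital, $0$ is an accumulation point of the spectrum of $h+J$. So there are continuous functions $g_l\geq0$, with pairwise disjoint supports contained in $(0,2^{-l}]$, such that $g_l(h)\notin J$.

Let $a_0=h$, and suppose that a positive $a_l\notin J$ has been chosen. As $A/J$ is prime, there is $y\in g_l(h)Aa_l$ with $\|y+J\|>1$. Put
\[
w_l=y\,\max(y^*y,1)^{-1/2},\qquad a_{l+1}=(y^*y-1)_+ .
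\]
Then $a_{l+1}\notin J$ and $c_l=\min(y^*y,1)$, so $c_la_{l+1}=a_{l+1}$. Also $c_l\in\overline{a_lAa_l}$. It follows that $c_lc_{l+1}=c_{l+1}$ for all $l$, and hence $c_lc_{l'}=c_{l'}$ for $l<l'$.

Since $w_l\in g_l(h)A$, the $w_l$ have orthogonal ranges, and $\|h\sum_{l\in L}w_lw_l^*\|\leq2^{-\min L}$ for every finite $L$. This gives strict convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.prime}]
Take $w_l$ and $c_l$ as in Lemma~\ref{L.seq}, and note that $\|c_l\|=1$. Divide $\bbN$ into consecutive intervals of lengths $d_0,d_1,\dots$. Relabel the $w_l$ with $l$ in the $m$-th interval as $w_{m,i}$, and let $b_m=c_l$, where $l$ is the least element of the next interval. This is a frame. Moreover, for $m<n$,
\begin{equation}\label{E.nested}
b_mb_n=b_n\qquad\text{and}\qquad w_{m,i}^*w_{m,i}b_n=b_n .
\end{equation}

For $0\leq j\leq3$ let $J_{m,j}$ be the $d_{m^+}\times d_m$ matrix whose $(jd_m+i,i)$ entry is $1$ whenever $1\leq i\leq d_m$ and $jd_m+i\leq d_{m^+}$, and whose other entries are $0$. With $m_k=\min N_k$, define
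\begin{gather*}
v_j=\sum_mW_{m^+}(J_{m,j}\otimes b_{m^+}^{1/2})W_m^*,\\
z=\sum_k\psi_{m_k}(1\otimes b_{m_k}),\qquad r_k=\sum_{m\in N_k}\psi_m(1\otimes b_m).
\end{gather*}
The elements $v_j$ link consecutive blocks of each ray, $z$ marks the first block of each ray, and $r_k$ marks the $k$-th ray. Let $\bt$ be the following type over $\cQ(A)$, where we suppress $\pi$:
\begin{enumerate}
\item[(i)] $[x,u_s]=0$ for $s\in S$, and $[x,v_j]=0$ for $0\leq j\leq3$,
\item[(ii)] $xz=0$,
\item[(iii)] $xr_k=r_k$ for all $k\in\bbN$,
\item[(iv)] $(x^2-x)u=0$.
\end{enumerate}

To see that $\bt$ is consistent, fix $K$, and let $N=N_0\cup\dots\cup N_K$ and
\begin{equation}\label{E.xK}
x_K=\sum_{m\in N}W_mW_m^* .
\end{equation}
Consider the summand with index $m$ in any of the series defining $u_s$, $v_j$, $z$ and $r_k$. By (F2) and \eqref{E.nested}, $x_K$ acts on it as a two-sided unit if $m\in N$. By (F1), $x_K$ annihilates it if $m\notin N$. So $x_K$ satisfies (i), (iv), and (iii) for $k\leq K$. Also $x_Kz$ is a finite sum of elements of $A$, which gives (ii).

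Now suppose that a contraction $x\in M(A)$ lifts a realization of $\bt$, and put
\[
\theta_m=\|x\zeta_mb_m\|.
\]
We claim that
\begin{equation}\label{E.rec}
\theta_{m^+}\leq4\theta_m^2+\e_m,\qquad\text{where }\e_m\to0 .
\end{equation}
Write $c=b_{m^+}^{1/2}$. By \eqref{E.nested}, $v_jw_{m,i}=w_{m^+,jd_m+i}\,c$ if $jd_m+i\leq d_{m^+}$, and $v_jw_{m,i}=0$ otherwise. By \eqref{E.dim} every index up to $d_{m^+}$ occurs exactly once in this way, so
\[
\zeta_{m^+}b_{m^+}=(d_m/d_{m^+})^{1/2}\sum_{j=0}^3J_{m,j}\,v_j\zeta_mc .
\]
Multiplying on the left by $x$, which commutes with scalar matrices, we get
\begin{equation}\label{E.link}
\theta_{m^+}\leq4\|x\zeta_mc\|+\sum_{j=0}^3\|[x,v_j]\zeta_m\| .
\end{equation}
The last sum tends to $0$ by (i) and \eqref{E.null}.

Since $b_mc=c$, \eqref{E.Lambda} gives $x\zeta_mc=x\Lambda_m^2\zeta_mc$, as well as
\[
(x\Lambda_m)^2-x\Lambda_m^2=x[\Lambda_m,x]\Lambda_m+(x^2-x)u\Lambda_m .
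\]
The first term on the right tends to $0$ by Lemma~\ref{L.T}, and the second by (iv) and \eqref{E.null}. As $\|x\Lambda_m\|\leq\theta_m$, we obtain
\[
\|x\zeta_mc\|\leq\|x\Lambda_m^2\|\leq\theta_m^2+o(1).
\]
Together with \eqref{E.link} this proves \eqref{E.rec}.

We have $m_k\to\infty$ and $z\zeta_{m_k}=\zeta_{m_k}b_{m_k}$. So (ii) and \eqref{E.null} imply $\theta_{m_k}\to0$. Fix $k$ so large that $\theta_{m_k}\leq1/8$ and $\e_m\leq1/16$ for all $m\geq m_k$. Induction along $N_k$, using \eqref{E.rec}, shows that $\theta_m\leq1/8$ for every $m\in N_k$.

However, for $m\in N_k$ we have $x\zeta_mb_m-\zeta_mb_m=(xr_k-r_k)\zeta_m$. This tends to $0$ by (iii) and \eqref{E.null}. Since $\|\zeta_mb_m\|=\|b_m\|=1$, it follows that $\theta_m\to1$ along $N_k$, a contradiction.
\end{proof}

\subsection{AH algebras}
A $\sigma$-unital algebra $A$ has quasicentral projections as soon as the following holds.
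\begin{enumerate}
\item[$(*)$] For every finite set $F$ of self-adjoint contractions in $M(A)$, every finite $E\subseteq A$ and every $\e>0$, some projection $q\in A$ satisfies $\|[q,f]\|\leq\e$ for $f\in F$ and $\|qa-a\|\leq\e$ for $a\in E$.
\end{enumerate}
Indeed, one chooses the approximate unit recursively. It can be made increasing because a projection $q$ with $\|qp-p\|$ small is close to a projection that dominates $p$.

\begin{proof}[Proof of Theorem~\ref{T.AH}]
Theorem~\ref{T.prime} shows that \eqref{AH1} implies \eqref{AH2}, and \cite[Theorem~1.6]{FaHa} shows that \eqref{AH3} implies \eqref{AH1}. We assume \eqref{AH2} and verify $(*)$.

Write $A=\overline{\bigcup_nA_n}$, where the $A_n$ increase and each has the form $pM_r(C(X))p$. This is possible because quotients of such algebras have the same form. A projection in $A_n$ has clopen support, so the ideal it generates in $A_n$ has a unit, which is central in $A_n$. Let $p_n$ be the unit of $A_n$, let $p_{-1}=0$, and let $r_n=p_n-p_{n-1}$.

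Fix $F$, $E$ and $\e$. After passing to a subsequence we may assume that $\|p_0a-a\|\leq\e$ for $a\in E$, and that $\dist(fp_n,A_{n+1})<2^{-n-1}\e$ for $f\in F$ and all $n$. For $f\in F$ choose $f_n\in A_{n+1}r_n$ with $\|f_n-fr_n\|<2^{-n-1}\e$, and let $f'=f+\sum_n(f_n-fr_n)$. Then
\[
\|f-f'\|\leq\e\qquad\text{and}\qquad f'p_n\in A_{n+1}\ \text{ for all }n.
\]
Define central projections $z_n\in A_n$ and projections $t_n=z_nr_n$ recursively. Let $z_0=p_0$, and let $z_{n+1}$ be the unit of the ideal of $A_{n+1}$ generated by $t_n$.

We claim that $t_n=0$ for some $n$. Suppose not. A projection outside an ideal is at distance $1$ from it, so Zorn's lemma gives an ideal $J$ of $A$ that is maximal among those containing no $t_n$. Since $t_{n+1}$ lies in the ideal generated by $t_n$, every ideal properly containing $J$ contains all but finitely many of the $t_n$. Hence the intersection of two such ideals is not $J$, and $A/J$ is prime and nonzero. It is therefore primitive, and unital by \eqref{AH2}. Then $p_n+J$ is eventually equal to the unit, and $t_n\leq r_n\in J$ for large $n$. This is a contradiction.

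Fix $n$ with $t_n=0$. The projections $z_0,\dots,z_n$ commute, so their join $q$ belongs to $A$. Since $q\geq p_0$, we have $\|qa-a\|\leq\e$ for $a\in E$. For $m\leq n$ we have $z_m=p_{m-1}z_m+t_m$. Also $f'p_{m-1}\in A_m$ commutes with $z_m$, and $f'p_m\in A_{m+1}$ commutes with $z_{m+1}\geq t_m$. Therefore
\[
f'z_m=z_mf'p_{m-1}+z_{m+1}f't_m ,
\]
and the last term vanishes when $m=n$. Thus $(1-q)f'z_m=0$ for all $m\leq n$, and so $(1-q)f'q=0$. As $f$ is self-adjoint, $\|[q,f]\|=\|(1-q)fq\|\leq\e$.
\end{proof}

\subsection{Tensorial absorption}

\begin{proof}[Proof of Theorem~\ref{T.D}]
One implication is \cite[Theorem~1.6]{FaHa}. For the other, assume that $\cQ(A)\cong\cQ(A\otimes D)$ is countably degree-2 saturated. We verify $(*)$.

Fix $F$, and assume that $1\in F$. By \cite[\S1]{Arv}, $A$ has an $F$-quasicentral approximate unit $(e_n)$ with $e_{n+1}e_n=e_n$. Put $t_n=1-e_n$, so that $t_nt_{n+1}=t_{n+1}$.

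Choose partial isometries $s_{m,i}\in D$, for $m\in\bbN$ and $1\leq i\leq d_m$, with pairwise orthogonal ranges, such that $p_m=s_{m,i}^*s_{m,i}$ does not depend on $i$ and $p_mDp_m\cong D$. In $\cO_\infty$ one can take isometries. In $M_{k^\infty}$ one can take $p_m$ of trace $k^{-j_m}$, where $\sum_md_mk^{-j_m}<1$. Let $P_m=\sum_is_{m,i}s_{m,i}^*$. Then
\[
w_{m,i}=t_m\otimes s_{m,i},\qquad b_m=t_{m+1}\otimes p_m
\]
is a frame for $A\otimes D$. Let $u_s$, $\zeta_m$ and $\Lambda_m$ be as in \S\ref{S.Kazhdan}, and for $f\in F$ let
\[
\hat f=\sum_mt_{m+2}ft_{m+2}\otimes P_m,\qquad z=\sum_m(t_{m+2}-t_{m+3})\otimes P_m,\qquad r_m=1\otimes P_m .
\]

Consider the type over $\cQ(A\otimes D)$ asserting that $x$ is a projection that commutes with all $u_s$ and all $\hat f$, that $xz=0$, and that $xr_m=r_m$ for all $m$. Each finite subset of it is satisfied by $r_0+\dots+r_K$ for large $K$. So it is realized. Lift a realization to a self-adjoint contraction $x\in M(A\otimes D)$, and let $y_m=\zeta_m^*x\zeta_m$.

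In the next computation we drop the index $m$, and $\approx$ means that the norm of the difference tends to $0$ as $m\to\infty$. We abbreviate $t_{m+2}\otimes p_m$, $t_{m+3}\otimes p_m$ and $f\otimes p_m$ by $t$, $t'$ and $f$. Thus $bt=t$, $tt'=t'$ and $tf\approx ft$.

By Lemma~\ref{L.T}, $yb-by=\zeta^*[x,\Lambda]\zeta\approx0$. Using also \eqref{E.Lambda},
\[
x\zeta t=x\Lambda\zeta t\approx\Lambda x\zeta t=\zeta byt\approx\zeta yt .
\]
By \eqref{E.null}, this gives $y^2t\approx\zeta^*x^2\zeta t\approx yt$. Next, $\hat f\zeta=\zeta\,tft$ and $z\zeta=\zeta(t-t')$, so \eqref{E.null} gives
\[
[y,tft]=\zeta^*[x,\hat f]\zeta\approx0,\qquad y(t-t')=\zeta^*xz\zeta\approx0 .
\]
The case $f=1$ shows that $yt^2\approx t^2y$, and hence $yt\approx ty$. Moreover $yt^2\approx yt't=yt'\approx yt$. Therefore $g=tyt$ satisfies
\[
g^2\approx y^2t^4\approx yt\approx g,\qquad gf\approx y\,tft\approx tft\,y\approx fg .
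\]

Let $q_m=1\otimes p_m-g$. Since $y_m-t_m^2\otimes p_m=\zeta_m^*(xr_m-r_m)\zeta_m$ belongs to $A\otimes D$, the element $q_m$ is a self-adjoint element of $A\otimes p_mDp_m$. We have shown that $q_m^2\approx q_m$ and $[q_m,f\otimes p_m]\approx0$. Also $q_m(a\otimes p_m)\approx a\otimes p_m$ for all $a\in A$, because $t_ma\to0$.

Now fix $E$ and $\e$. Take $m$ large, apply functional calculus, and identify $p_mDp_m$ with $D$. We obtain a projection $q\in A\otimes D$ such that
\[
\|[q,f\otimes1]\|<\e\quad(f\in F),\qquad\|q(a\otimes1)-a\otimes1\|<\e\quad(a\in E).
\]

It remains to move $q$ into $A$. Since $A\cong A\otimes D^{\otimes\infty}$, there are isomorphisms $\varphi_n\colon A\otimes D\to A$ with $\varphi_n(a\otimes1)\to a$ for all $a\in A$. They are obtained by absorbing the extra copy of $D$ into the tensor factors beyond the $n$-th. For $f\in M(A)$ and $c\in A\otimes D$ we have
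\[
\|\varphi_n((f\otimes1)c)-f\varphi_n(c)\|\to0 .
\]
This is clear when $c=(a\otimes1)c'$ with $a\in A$, and such elements are dense. The same holds for multiplication on the right. Hence $\varphi_n(q)$ witnesses $(*)$ for all large $n$.
\end{proof}

\section{Limiting examples}\label{S.Limiting}

We first show that the conic class is maximal. The connectedness argument is the one in \cite[\S2]{FaVi}.

\begin{proof}[Proof of Theorem~\ref{T.max}]
Let $C$ be the corona in question, and let $r_n\in C$ be the image of the characteristic function of the ray $\{n\}\times[0,\infty)$. We claim that if $c\in C$ has finite spectrum and $cr_n=0$ for all $n$, then $c=0$.

Choose $\delta>0$ so that the closed $\delta$-discs about $0$ and about the nonzero points of the spectrum of $c$ are disjoint. Outside a compact set, a lift of $c$ takes its values in these discs. It also tends to $0$ along each ray. By connectedness, it maps every ray that misses the compact set into the disc about $0$. Only finitely many rays remain, so $\|c\|\leq\delta$, and hence $c=0$.

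Since $I$ is not conic, one of two cases occurs. Suppose first that $(i,0)\in I$ for some $i\geq2$. Consider the type
\[
x_0=1,\quad x_1+x_2=1,\quad x_1x_2x_0^{i-2}=0,\quad\|x_1\|=1,\quad x_1r_n=0\ \ (n\in\bbN).
\]
Its finite subsets are satisfied with $x_1=r_N$ for large $N$. In a realization $x_1$ would be a nonzero idempotent, contrary to the claim.

Otherwise $I$ contains $(i,j)$ and $(i',j')$ with $j<j'$. Consider the type
\[
x_0=1,\quad x_0^iy_0^j=x_0^{i'}y_0^{j'},\quad y_1^2=y_1y_0,\quad\|y_1\|=1,\quad y_1r_n=0\ \ (n\in\bbN).
\]
Its finite subsets are satisfied with $y_0=1$ and $y_1=r_N$ for large $N$. In a realization $y_0$ would have finite spectrum, and therefore so would $y_1$. This again contradicts the claim.

In each type one polynomial belongs to $\Phi_I$ and all the others are conic.
\end{proof}

Theorem~\ref{T.max} limits what holds in all coronas, and a particular corona can do better. The following shows that the constant terms in the type used for Theorem~\ref{T.prime} cannot be avoided.

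\begin{prop}
The Calkin algebra realizes every consistent countable type whose polynomials have no constant terms.
\end{prop}

\begin{proof}
Let $B$ be a separable unital subalgebra of $\cQ(\cK(H))$ containing the coefficients. Realize the type by $\bar c$ in an ultrapower. Let $\sigma$ be a faithful unital representation of $C^*(B,\bar c)$, of infinite multiplicity, on a separable Hilbert space $H'$. By Voiculescu's theorem \cite{Voi}, a unitary $H\to H\oplus H'$ induces an isomorphism of Calkin algebras that sends each $b\in B$ to $b\oplus\pi\sigma(b)$. If $P$ has no constant term, then its value at $0\oplus\pi\sigma(\bar c)$ is $0\oplus\pi\sigma(P(\bar c))$, which has norm $\|P(\bar c)\|$.
\end{proof}

The next proposition answers \cite[Question~5.2]{FaHa}.

\begin{prop}
The metric group of unitaries of index zero in the Calkin algebra is not countably quantifier-free saturated.
\end{prop}

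\begin{proof}
For $A=\cK$ the matrix units $w_l=e_{l0}$ satisfy the conclusion of Lemma~\ref{L.seq}. With this choice, in the proof of Theorem~\ref{T.prime} the $u_s$ are unitaries, and $z$, $r_k$ and the elements $x_K$ of \eqref{E.xK} are commuting projections. Let
\[
\alpha=-z+i(1-z),\qquad\beta_k=r_k+i(1-r_k).
\]
Consider the following conditions on a group element $g$, where we again suppress $\pi$:
\begin{enumerate}
\item[(i)] $g^2=1$,
\item[(ii)] $g$ commutes with $\alpha$ and with all $\beta_k$, $u_s$, $\exp(i\operatorname{Re}v_j)$ and $\exp(i\operatorname{Im}v_j)$,
\item[(iii)] $\|g\alpha-1\|\leq\sqrt2$, and $\|g\beta_k-1\|\leq\sqrt2$ for all $k$.
\end{enumerate}
All the parameters have index zero. Since $\|v_j\|\leq1$, (i) and (ii) say that $g=2x-1$ for a projection $x$ that commutes with $z$ and with all $r_k$, $u_s$ and $v_j$. Given this, (iii) says that $xz=0$ and $xr_k=r_k$. So each finite set of conditions is satisfied by some $2x_K-1$, while a realization of all of them would yield a realization of the omitted type $\bt$.
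\end{proof}

\section{Concluding remarks}\label{S.Concluding}

Theorem~\ref{TB} does not characterize degree-2 saturation for all $\sigma$-unital algebras, and neither of its two criteria can do so. The algebra $C_0([0,\infty))$ has no nonzero projections, but its corona is countably saturated by a theorem of Farah and Shelah \cite[Theorem~2.5]{FaSh}. All primitive quotients of $C_0(\bbN\times[0,\infty))$ are unital, but its corona is not degree-2 saturated. By Theorem~\ref{T.prime}, only algebras whose prime quotients are all unital remain to be understood. A test case is the following (compare \cite{FaVi}).

\begin{question}
Is there a simple, unital, infinite-dimensional C*-algebra $B$ such that the corona of $C_0([0,\infty),B)$ is countably degree-2 saturated?
\end{question}

By Theorem~\ref{T.D}, such a $B$ cannot absorb $\cO_\infty$ or $M_{k^\infty}$.

Farah and Vignati also asked whether the corona of a simple, separable, non-unital algebra can be countably homogeneous. The Calkin algebra is not \cite{FaHi}. Our proof does not produce two tuples of the same type that lie in different orbits, and so it leaves the next question open.

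\begin{question}
Does countable homogeneity fail for $\cQ(A)$ whenever $A$ is $\sigma$-unital and has a non-unital prime quotient?
\end{question}

\end{document}
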